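\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{openproblem}{Open Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qm}{q_{\max}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\smin}{\sigma_{\min}}

\title{Computing Electrostatic Equilibria in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

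\begin{document}
\maketitle

\begin{abstract}
An \emph{equilibrium point} of a system of point charges is a location at which the net force is zero. Ghosh, Goldberg and Hollender showed that in constant dimension an approximate equilibrium point can be found in time poly-logarithmic in the error, and asked whether the restriction on the dimension can be removed.

We remove it for charges of one sign. Our algorithm is deterministic and runs in time polynomial in the input size, the dimension and $\log(1/\eps)$. It rests on a structural fact: in every dimension, the equilibria lie on polynomially many three-dimensional analytic patches, which can be computed. The algorithm also approximates the location of every strongly non-degenerate equilibrium, and it extends to equilibria of mixed charges at which the two signs do not nearly cancel. Some condition on the signs is necessary: with a single charge of the opposite sign, the search for an equilibrium in a given polytope becomes \NP-hard.
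\end{abstract}

\section{Introduction}

Place $n$ charges $q_1,\dots,q_n$ at points $a_1,\dots,a_n\in\R^d$. They create the potential
\begin{equation}\label{eq:f}
 f(x)=\sum_{i=1}^n\frac{q_i}{\|x-a_i\|},
\end{equation}
and a test particle at $x$ feels the force $-\nabla f(x)$. A point where this force is zero is an \emph{equilibrium}. Two or more charges of the same sign always have one, for topological reasons that give no hint of where it is.

Ghosh, Goldberg and Hollender~\cite{GGH} gave an algorithm that searches a given polytope for a point with $\|\nabla f\|\le\eps$, in time polynomial in the input size and $\log(1/\eps)$, provided that $d$ is constant. The exponent of its running time grows with $d$. They singled out the case of unbounded dimension as the main question that remained \cite[Open Problem 2]{GGH}. We show that the answer depends on the signs of the charges.

\paragraph{Contribution.}
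Our main result covers charges of one sign, which is also the setting of gravitational fields.

\begin{informaltheorem}\label{inf:main}
If all charges have the same sign, an $\eps$-approximate equilibrium can be computed in time polynomial in the input size, the dimension $d$ and $\log(1/\eps)$. The search can be restricted to any polytope that contains an equilibrium.
\end{informaltheorem}

The algorithm in fact outputs a list of points, and \emph{every} equilibrium is joined to a listed point by a path of $\eps$-approximate equilibria. For mixed signs, the same holds for every equilibrium at which the \emph{cancellation ratio}
\[
 \kappa(x)=\frac{\sum_i|q_i|\,\|x-a_i\|^{-3}}{\bigl|\sum_i q_i\,\|x-a_i\|^{-3}\bigr|}
\]
is at most a given constant. For charges of one sign, $\kappa=1$ everywhere. In constant dimension no bound on $\kappa$ is needed.

The path property turns points where the force is small (\emph{weak} approximations) into points that are close to exact equilibria (\emph{strong} approximations). Under a non-degeneracy assumption, \cite{GGH} finds one strong approximation in constant dimension. Under the same assumption we find all of them, in any dimension.

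\begin{informaltheorem}\label{inf:strong}
If all charges have the same sign, all $\delta$-non-degenerate equilibria can be located to within distance $\eps$ in time polynomial in the input size, $d$, $\log(1/\eps)$ and $\log(1/\delta)$.
\end{informaltheorem}

As a by-product, the number of these equilibria is at most $n$ times a poly-logarithmic factor that does not depend on $d$. After a tiny random displacement of one charge, every equilibrium is of this kind with high probability. We then show that Informal Theorem~\ref{inf:main} cannot be extended to arbitrary signs.

\begin{informaltheorem}\label{inf:hard}
If $d$ is part of the input, it is \NP-hard to tell whether a given polytope contains an exact equilibrium or does not even contain an approximate one. This holds when one charge equals $-1$ and all others equal $+1$.
\end{informaltheorem}

The same reduction shows hardness for positive charges if $\|x-a_i\|^{-1}$ is replaced by the harmonic kernel $\|x-a_i\|^{2-d}$. Informal Theorems~\ref{inf:main} and~\ref{inf:hard} together settle the weak version of the question of \cite{GGH}, for search in a given polytope. The hardness proof makes essential use of the polytope, so the following is not settled.

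\begin{openproblem}
Suppose that the signs are mixed and that a degree argument guarantees an equilibrium. In high dimension, how hard is it to approximate one if the search is not confined to a prescribed region?
\end{openproblem}

We also leave open strong approximation for degenerate instances \cite[Open Problem 1]{GGH}. Finally, the constants in our running time are very large, and we make no claim of practicality.

\subsection{Technical Overview}

In this overview all charges are positive.

\paragraph{Why grids and projections fail.}
The algorithm of \cite{GGH} cuts space into cells, replaces $\nabla f$ by polynomials in each cell, and solves the resulting inequalities. Both the number of cells and the cost per cell are exponential in $d$. A random projection does not help, because it would have to preserve distances up to an exponentially small error. We need a reduction of dimension that makes no error at all.

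\paragraph{Few cells.}
An equilibrium $x$ is the average of the points $a_i$ with weights proportional to $q_i\|x-a_i\|^{-3}$. Guess the charge nearest to $x$, and guess the distance to it up to a factor of two. This already determines every weight up to a constant factor. Weights that are known this well confine $x$, up to a small fraction of the guessed distance, to an affine space of constant dimension. That space is spanned by one ``far field'' vector and the leading principal components of the weighted directions to the charges. A net in it has constant size. So polynomially many small balls contain all equilibria.

\paragraph{Few variables.}
The Hessian of $f$ is a positive multiple of $S-I$, where $S$ is positive semidefinite with trace $3$. The fourth largest eigenvalue of $S$ is therefore at most $3/4$. Hence, in each small ball, $f$ is strongly concave orthogonally to some three-dimensional subspace. Maximizing over the concave directions expresses $d-3$ coordinates of any equilibrium as analytic functions of the other three. We can evaluate these functions to any precision, so we can interpolate and solve polynomial inequalities in three variables.

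\paragraph{Hardness.}
A negative charge can cancel the multiple of $-I$ in the Hessian. We put one at the center of a cross-polytope of positive charges. This creates an equilibrium in the direction of every non-zero vector of $\{-1,0,1\}^d$. Linear constraints on those directions then encode an exact cover problem.

\subsection{Further Related Work}

The closest earlier work is \cite{GGH}. We take from it the problem, the exclusion of a neighborhood of each charge, and the plan of passing a local polynomial approximation to a solver for polynomial inequalities. Lee et al.~\cite{LLMPT} combine such a solver with random projections to approximate the maximum value of a Gaussian kernel density estimate. In high dimension their running time is not polynomial in $\log(1/\eps)$. Hardness of finding critical points of cubic polynomials is shown in \cite{AZ,AH} and \cite[Section 5.1]{GGH}. Those results do not apply to potentials of the form~\eqref{eq:f}.

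Several of our tools are standard. The elimination of the concave directions is a Lyapunov--Schmidt reduction~\cite{CH}. The iteration that performs it is a variant of mean shift~\cite{FH}. Searching a net in a leading eigenspace is known as subspace enumeration~\cite{ABS}. What is new here is that the equilibria of~\eqref{eq:f} admit these reductions with bounds that do not depend on $d$.

Most work on equilibria concerns their number~\cite{GNS}. Arathoon, Ball and Kvalheim~\cite{ABK} recently refuted Maxwell's conjectured bound $(n-1)^2$. Enciso and Peralta-Salas~\cite{EP} proved that in $\R^3$ there are finitely many equilibria at which $\sum_i q_i\|x-a_i\|^{-3}\neq0$. Our condition on $\kappa$ is a quantitative form of theirs. The known worst-case upper bounds are exponential in $n$ \cite{EFO,EP}, and a polynomial bound is an open problem~\cite{BKLNZ}. Our count does not solve it, since it depends logarithmically on the geometry and on the degeneracy.

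\section{Notation and Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm on $\R^d$ or $\C^d$ and for the induced operator norm. For a matrix, $\|\cdot\|_*$ is the sum of the singular values and $\smin$ is the least singular value. Logarithms are to base $2$. The following consequence of Jacobi's eigenvalue method is proved in Appendix~\ref{app:jacobi}.

\begin{lemma}\label{lm:pca}
Given a symmetric $S\in\Q^{d\times d}$, an integer $1\le k\le d$ and a rational $\theta>0$, one can compute in polynomial time $U\in\Q^{d\times k}$ with $U^\top U=I$ and
$\|(I-UU^\top)S\|\le \|S\|_*/(k+1)+\theta$.
\end{lemma}

\subsection{The Electrostatic Potential}

Let $n,d\ge2$. Inputs to algorithms are rational, and $L$ denotes their total bit length, including that of any error parameters. By rescaling, we assume that $|q_i|\ge1$ and $\|a_i-a_j\|\ge1$ for $i\ne j$. This changes error parameters by factors of polynomial bit length only. Let $\qm=\max_i|q_i|$, and let $D$ be a given upper bound on all distances $\|a_i-a_j\|$. Define
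\[
 r_i(x)=\|x-a_i\|,\qquad r(x)=\min_i r_i(x),\qquad
 W(x)=\sum_i\frac{q_i}{r_i(x)^3},\qquad A(x)=\sum_i\frac{|q_i|}{r_i(x)^3},
\]
so that $\kappa=A/|W|\in[1,\infty]$. With the unit vectors $u_i=(x-a_i)/r_i$, we have
\begin{equation}\label{eq:derivs}
 \nabla f=-\sum_i\frac{q_i(x-a_i)}{r_i^3},\qquad
 \nabla^2f=-WI+3\sum_i\frac{q_i}{r_i^3}\,u_iu_i^\top .
\end{equation}
The Hessian of the $i$-th term has singular values $|q_i|r_i^{-3}$ and $2|q_i|r_i^{-3}$, so $\|\nabla^2f\|\le2A$. At an equilibrium $x$, for every $j$,
\begin{equation}\label{eq:mean}
 W(x)\,(x-a_j)=\sum_i q_i\,r_i(x)^{-3}(a_i-a_j).
\end{equation}

\begin{lemma}\label{lm:range}
Let $\rho_0=1/(4n\qm)$. Every equilibrium $x$ satisfies $\rho_0<r(x)\le\kappa(x)D$.
\end{lemma}
\begin{proof}
The upper bound follows from~\eqref{eq:mean}. If $r(x)\le\rho_0$, the nearest charge exerts a force of magnitude at least $16n^2\qm^2$. The other charges are at distance at least $1/2$ and together exert at most $4n\qm$.
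\end{proof}

\begin{lemma}\label{lm:complex}
Let $c\in\R^d$ with $r(c)>0$. Then $f$ extends holomorphically to a neighborhood of the ball $\{c+z: z\in\C^d,\ \|z\|\le r(c)/4\}$, and on this ball
\[
 \|\nabla f(c+z)\|\le\frac{5n\qm}{r(c)^2},\qquad
 \|\nabla^2f(c+z)-\nabla^2f(c)\|\le 200\,A(c)\,\frac{\|z\|}{r(c)}.
\]
\end{lemma}
\begin{proof}
Fix $i$ and write $r_i=r_i(c)$. For $\|z\|\le r_i/4$, let $v=c+z-a_i$ and $\omega=v^\top v$. Then $\|v\|\le5r_i/4$ and $|\omega/r_i^2-1|\le9/16$. So the principal branch of $\omega^{-1/2}$ is holomorphic, and $|\omega|\ge7r_i^2/16$. Its gradient $-\omega^{-3/2}v$ has norm at most $5r_i^{-2}$. Its Hessian $H_i(z)=3\omega^{-5/2}vv^\top-\omega^{-3/2}I$ has norm at most $41r_i^{-3}$. Thus $\|H_i(z)-H_i(0)\|\le43r_i^{-3}$. The Schwarz lemma, on complex lines through $0$, improves this to $172\|z\|r_i^{-4}$. Multiply by $|q_i|$ and sum.
\end{proof}

We fix the constant $\Gamma=200\,n\qm(8/\rho_0)^4$. Whenever $r(x)\ge\rho_0/8$ and $\|z\|\le r(x)/4$,
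\begin{equation}\label{eq:Gamma}
 \|\nabla^2f(x)\|\le\Gamma,\qquad\|\nabla^2f(x+z)-\nabla^2f(x)\|\le\Gamma\|z\|.
\end{equation}

\section{Computing Approximate Solutions in Arbitrary Dimension}\label{sec:weak}

We treat two sets $\cE$ of target equilibria at once.
\begin{description}
\item[Case (a):] The dimension is arbitrary, $K\ge1$ is an integer, and $\cE$ is the set of equilibria with $\kappa(x)\le K$. For charges of one sign and $K=1$, this is the set of all equilibria.
\item[Case (b):] The dimension is constant, and $\cE$ is the set of equilibria with $r(x)\le D$. For $D$ large enough, this includes all equilibria in any given bounded region.
\end{description}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes as input the charges, a polyhedron $X\subseteq\R^d$ given by linear inequalities, and $\eps\in(0,1]$. It outputs a list $\Lambda\subset X$ of rational points such that
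\begin{enumerate}
\item[(i)] $\|\nabla f(x)\|\le\eps$ for every $x\in\Lambda$, and
\item[(ii)] every $x^*\in\cE\cap X$ is joined to a point of $\Lambda$ by a path in $X$ along which $\|\nabla f\|\le\eps$.
\end{enumerate}
The running time is $2^{K^{O(1)}}L^{O(K)}$ in case (a) and polynomial in case (b). If $X=\R^d$, given by no inequalities, then
\[
 |\Lambda|\le n\,\bigl(\log(4n\qm D/\eps)\bigr)^{O(1)},
\]
where the exponent depends only on $K$ in case (a) and only on $d$ in case (b).
\end{theorem}

In particular, an empty list certifies that $\cE\cap X=\emptyset$.

\begin{corollary}
Suppose that all charges have the same sign, and let $d$ be part of the input. In polynomial time one can either find $x\in X$ with $\|\nabla f(x)\|\le\eps$, or certify that $X$ contains no equilibrium. If $X$ contains the charges, the first outcome occurs.
\end{corollary}
\begin{proof}
Apply case (a) with $K=1$. For the last claim, assume that the charges are positive. The field $-\nabla f$ points outwards on a large sphere, and also on a small sphere around each charge. So it has degree $1$ on each of these spheres. If it had no zero, additivity of the degree would give $1=n$. Hence an equilibrium exists, and by~\eqref{eq:mean} it lies in the convex hull of the charges.
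\end{proof}

The proof of Theorem~\ref{thm:main} has three steps. Steps 1 and 2 concern case (a); case (b) needs only a short argument at the end of Step 2.
\begin{description}
\item[Step 1:] We compute a short list of \emph{centers} that locates every target equilibrium up to a small relative error.
\item[Step 2:] Near each center we construct a low-dimensional analytic \emph{patch} that contains the nearby equilibria exactly.
\item[Step 3:] We find the approximate equilibria on each patch.
\end{description}
Throughout, $\eta=10^{-8}K^{-2}$, and $\poly$ denotes a quantity that is polynomial in $L$ and $K$.

\subsection{Step 1: Centers}

\begin{lemma}\label{lm:centers}
In time $2^{K^{O(1)}}\poly$ one can compute a set of at most $2^{K^{O(1)}}n\log(4n\qm D)$ rational points, of bit length $\poly$, with the following property. For every equilibrium $x^*$ with $\kappa(x^*)\le K$, one of these points $c$ satisfies $\|c-x^*\|\le\eta\,r(x^*)$.
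\end{lemma}

\begin{proof}
We construct a set of points for each $j\in\{1,\dots,n\}$ and each $\rho\in[\rho_0/2,KD]$ that is an integer power of two.

\emph{Construction.} Let $b_i=a_i-a_j$, and let $\ell_i$ be the least positive integer multiple of $\rho$ with $\ell_i\ge\|b_i\|$. Define the rational quantities
\[
 Z=\sum_i\frac{|q_i|}{\ell_i^3},\qquad \mu_i=\frac{|q_i|}{Z\ell_i^3},\qquad v_i=\frac{b_i}{\ell_i},\qquad
 g=\sum_i\frac{q_ib_i}{\ell_i^3},\qquad M=\sum_i\mu_iv_iv_i^\top .
\]
We have $\sum_i\mu_i=1$ and $\|v_i\|\le1$, so $M$ is positive semidefinite and $\|M\|_*\le1$. Let $m=2^{39}K^2/\eta^2$. Lemma~\ref{lm:pca}, with $k=\min\{m,d\}$ and $\theta=1/m$, gives $U$ with $\|(I-UU^\top)M\|\le2/m$. (If $k=d$, the left side is zero.)

Let $V$ be the span of $g$ and the columns of $U$. It has an orthogonal rational basis of at most $m+1$ vectors with norms in $[1/2,1]$: take the columns of $U$, together with a multiple of $(I-UU^\top)g$ if that vector is non-zero. We output all points $a_j+v$, where the coordinates of $v\in V$ in this basis are integer multiples of $\eta\rho/(m+1)$ lying in $[-5\rho,5\rho]$. There are $2^{K^{O(1)}}$ such points. Every vector of $V$ of norm at most $2\rho$ is within $\eta\rho/2$ of one of these vectors $v$.

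\emph{Correctness.} Let $x^*$ be as in the statement, and let $a_j$ be a charge nearest to it. By Lemma~\ref{lm:range}, one of our values $\rho$ satisfies $\rho\le r(x^*)<2\rho$. Write $r_i$, $W$ and $A$ for the values at $x^*$, and let $z=x^*-a_j$.

Since $\bigl|r_i-\|b_i\|\bigr|\le\|z\|<2\rho$ and $0\le\ell_i-\|b_i\|\le\rho$, we have $|r_i-\ell_i|\le3\rho$. Both $r_i$ and $\ell_i$ are at least $\rho$, so $\ell_i/4\le r_i\le4\ell_i$. Consequently
\[
 |r_i^{-3}-\ell_i^{-3}|\le 3\cdot3\rho\cdot(4/\ell_i)^4=2304\,\rho\,\ell_i^{-4},
 \qquad |W|\ge\frac AK\ge\frac{Z}{64K}.
\]
By~\eqref{eq:mean}, we can write $z=g/W+e$, where
\[
 e=\frac1W\sum_iq_i(r_i^{-3}-\ell_i^{-3})\,b_i=\sum_i\mu_i\theta_iv_i
 \quad\text{with}\quad |\theta_i|\le 2304\cdot64\,K\rho\le2^{18}K\rho .
\]
Let $y$ be a unit vector orthogonal to $V$. The Cauchy--Schwarz inequality gives
\[
 |y^\top z|=|y^\top e|\le2^{18}K\rho\sum_i\mu_i|y^\top v_i|
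 \le2^{18}K\rho\sqrt{y^\top My}\le2^{18}K\rho\sqrt{2/m}=\eta\rho/2 .
\]
Thus $z$ is within $\eta\rho/2$ of its orthogonal projection onto $V$. That projection has norm at most $2\rho$. Hence some output point is within $\eta\rho\le\eta\,r(x^*)$ of $x^*$.
\end{proof}

\subsection{Step 2: Patches}

Let $\Delta_k=\{s\in\C^k:|s_l|\le8\text{ for all }l\}$.

\begin{definition}
Let $c\in\Q^d$ with $r(c)\ge\rho_0/2$. A \emph{$k$-dimensional patch} at $c$ is a holomorphic map $\xi$ from a neighborhood of $\Delta_k$ to $\{x\in\C^d:\|x-c\|\le r(c)/4\}$ that takes real points to real points. It comes with an algorithm that approximates $\xi(s)$ to within $2^{-b}$ at any rational $s\in[-1,1]^k$, in time polynomial in $L$, $K$, $b$ and the length of $s$. The patch \emph{covers} the set $\xi([-1,1]^k)$.
\end{definition}

\begin{proposition}\label{prop:patches}
In case (a), one can construct in time $2^{K^{O(1)}}\poly$ a family of at most $2^{K^{O(1)}}n\log(4n\qm D)$ patches, of dimension $k=\min\{d,4K-1\}$, that covers $\cE$. In case (b), one can construct in polynomial time a family of $O(n\log(4n\qm D))$ patches of dimension $d$ that covers $\cE$.
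\end{proposition}

For charges of one sign, the patches thus have dimension at most three.

\begin{proof}
We begin with case (a) and the centers $c$ of Lemma~\ref{lm:centers}. In this proof, $r$, $W$ and $A$ without an argument are evaluated at $c$.

\paragraph{Discarding centers.}
Suppose that $\|c-x^*\|\le\eta\,r(x^*)$ for some $x^*\in\cE$. Then $r\ge(1-\eta)r(x^*)\ge\rho_0/2$, and
\begin{equation}\label{eq:close}
 \|c-x^*\|\le2\eta r .
\end{equation}
Each ratio $r_i(c)^{-3}/r_i(x^*)^{-3}$ lies in $[1-4\eta,1+4\eta]$. Therefore
\[
 \kappa(c)\le\frac{(1+4\eta)A(x^*)}{|W(x^*)|-4\eta A(x^*)}\le\frac{(1+4\eta)K}{1-4\eta K}\le1.01K .
\]
By Lemma~\ref{lm:complex}, $\|\nabla^2f\|\le3A$ on the segment from $c$ to $x^*$. Hence $\|\nabla f(c)\|\le6\eta Ar$.

We discard every center with $r<\rho_0/2$. For the others, $A$ and $Ar$ are at least $2^{-\poly}$. So by computing with $\poly$ bits of precision we can keep all centers that satisfy the two bounds just proved, and keep only centers that satisfy
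\begin{equation}\label{eq:kept}
 \kappa(c)\le1.02K,\qquad\|\nabla f(c)\|\le7\eta Ar .
\end{equation}
We now build a patch at each center that was kept.

\paragraph{A contraction.}
Compute rationals $w$ and $R$ with
\[
 |1-W/w|\le10^{-3},\qquad \frac{r}{2\cdot10^5K}\le R\le\frac{r}{10^5K}.
\]
By~\eqref{eq:kept}, $A/|w|\le1.03K$ and $\|\nabla f(c)\|/|w|\le R$. Let $T(x)=x+\nabla f(x)/w$. By~\eqref{eq:derivs}, the Jacobian of $T$ at $c$ is
\[
 T'(c)=(1-W/w)I+S,\qquad S=\frac3w\sum_i\frac{q_i}{r_i(c)^3}u_iu_i^\top,\qquad\|S\|_*\le3.09K .
\]
Compute a rational symmetric $\widehat S$ with $\|S-\widehat S\|_*\le0.01$. Apply Lemma~\ref{lm:pca} to $\widehat S$, with $k=\min\{d,4K-1\}$ and $\theta=0.01$, and let $P=I-UU^\top$. Either $P=0$, or $k+1=4K$ and
\[
 \|PT'(c)\|\le10^{-3}+0.01+\frac{3.1K}{4K}+0.01\le0.8 .
\]
For $z\in\C^d$ with $\|z\|\le17R$, Lemma~\ref{lm:complex} gives
\[
 \|T'(c+z)-T'(c)\|\le200\cdot1.03K\cdot17R/r\le0.04 .
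\]
So the holomorphic map $G(z)=P\,(T(c+z)-c)$ is $7/8$-Lipschitz on the complex ball $\|z\|\le17R$. It also satisfies $\|G(0)\|\le R$.

\paragraph{The patch.}
Let $B=\{y\in\C^d:Py=y,\ \|y\|\le16R\}$. For $t\in\C^k$ with $\|t\|<R$, consider the map
\begin{equation}\label{eq:LS}
 y\ \longmapsto\ G(Ut+y)=y+\frac1w\,P\,\nabla f(c+Ut+y)\qquad(y\in B).
\end{equation}
Its values have norm at most $R+\frac78\cdot17R=16R-R/8$. It is therefore a contraction of $B$ into itself, and it has a unique fixed point $y(t)$. The iterates starting from $y=0$ are holomorphic in $t$, are real for real $t$, and converge uniformly. So $y(t)$ is holomorphic, and real for real $t$. Put $h=R/(9k)$ and
\[
 \xi(s)=c+hUs+y(hs).
\]
This is defined when $|s_l|<9$ for all $l$, and $\|\xi(s)-c\|\le17R\le r/4$.

To evaluate $\xi(s)$, iterate~\eqref{eq:LS}. In each step, round the new iterate to a fixed dyadic grid, with total error at most $\tau\le R/8$, and then apply the rational matrix $P$ exactly. The iterates stay in $B$, and their bit length does not grow. After $N$ steps the error is at most $(7/8)^N16R+8\tau$. Hence $\xi$ is a patch.

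\paragraph{Covering.}
Let $x^*\in\cE$, and let $c$ be a center with $\|c-x^*\|\le\eta\,r(x^*)$. This center was kept. By~\eqref{eq:close} and $k\le4K$,
\[
 \|x^*-c\|\le2\eta r\le\frac{r}{72\cdot10^5K^2}\le h .
\]
Thus $s^*=U^\top(x^*-c)/h$ lies in $[-1,1]^k$, and $y^*=P(x^*-c)$ lies in $B$. Since $\nabla f(x^*)=0$, the point $y^*$ is fixed by~\eqref{eq:LS} for $t=hs^*$. Uniqueness of the fixed point gives $\xi(s^*)=x^*$.

\paragraph{Case (b).}
For each $j$ and each power of two $\rho\in[\rho_0/2,D]$, take as centers a grid of mesh $\rho/(200d^2)$ in $a_j+[-2\rho,2\rho]^d$. Discard the centers with $r<\rho_0/2$. At each remaining center use the patch $\xi(s)=c+hs$, for a rational $h\in[r/(80d),r/(40d)]$. Every $x^*\in\cE$ is within $r(x^*)/(200d)$ of some center $c$. For this center $r\ge r(x^*)/2\ge\rho_0/2$, so it is kept and $\|x^*-c\|\le r/(100d)\le h$.
\end{proof}

\subsection{Step 3: Searching a Patch}

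We use the following result from real algebraic geometry.

\begin{theorem}[{\cite[Chapter 13]{BPR}, \cite{Ren}}]\label{thm:BPR}
Let $\mathcal S\subseteq[-1,1]^k$ be defined by $m\ge2$ weak inequalities between rational polynomials of degree at most $N\ge2$. Given $b$, one can compute a list of at most $(mN)^{O(k)}$ rational points, each within $2^{-b}$ of $\mathcal S$, such that every connected component of $\mathcal S$ is within $2^{-b}$ of a listed point. The time taken is $(mN)^{O(k)}$ times a polynomial in $b$ and the bit length of the coefficients.
\end{theorem}

Recall that the connected components of a semialgebraic set are path connected. We transfer the theorem to analytic functions by interpolation, which needs function values only.

\begin{lemma}\label{lm:sample}
Let $g_0,\dots,g_m$ be holomorphic near $\Delta_k$, real at real points, and bounded in modulus by $2^\beta$ on $\Delta_k$, where $\beta\ge1$. Suppose that they can be evaluated at rational points of $[-1,1]^k$ in time polynomial in the number of bits requested. Let $\gamma\in(0,1)$ and $N=\lceil\beta+k+\log(8/\gamma)\rceil$. Then one can compute a list of at most $((m+1)N)^{O(k)}$ rational points of $[-1,1]^k$ such that
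\begin{enumerate}
\item[(i)] $\max_lg_l\le\gamma$ at every listed point, and
\item[(ii)] every $s^*\in[-1,1]^k$ with $\max_lg_l(s^*)\le0$ is joined to a listed point by a path in $[-1,1]^k$ along which $\max_lg_l\le\gamma$.
\end{enumerate}
This takes $((m+1)N)^{O(k)}$ bit operations and evaluations to $N^{O(1)}$ bits.
\end{lemma}

\begin{proof}
Let $\mathcal I$ denote interpolation at $N$ equally spaced nodes of $[-1,1]$, and let $\pi$ be the monic polynomial whose roots are these nodes. For a univariate $g$ and $t\in[-1,1]$, Hermite's formula gives
\[
 |g(t)-\mathcal Ig(t)|=\left|\frac1{2\pi \mathrm{i}}\oint_{|z|=8}\frac{\pi(t)\,g(z)}{\pi(z)(z-t)}\,dz\right|
 \le\frac87\Bigl(\frac27\Bigr)^{N}\max_{|z|=8}|g|\le2^{-N}\max_{|z|=8}|g| .
\]
In particular, $|\mathcal Ig(t)|\le2\max_{|z|=8}|g|$. Now interpolate $g_l$ in one variable after another. After $j-1$ variables have been treated, the result is bounded by $2^{\beta+j-1}$ when those variables lie in $[-1,1]$ and the others have modulus at most $8$. So the $j$-th interpolation adds an error of at most $2^{\beta+j-1-N}$. The total error on $[-1,1]^k$ is at most $2^{\beta+k-N}\le\gamma/8$.

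Each univariate Lagrange basis polynomial is bounded by $N^N$ on $[-1,1]$. Evaluating $g_l$ at the $N^k$ nodes to within $\gamma N^{-k(N+1)}/8$ therefore yields a rational polynomial $p_l$, of degree at most $kN$, with $|p_l-g_l|\le\gamma/4$ on $[-1,1]^k$.

Apply Theorem~\ref{thm:BPR} to $\mathcal S=\{s\in[-1,1]^k:p_l(s)\le\gamma/4\text{ for all }l\}$, with $2^{-b}\le\gamma/(2k2^\beta)$. Project the resulting points onto the cube. The set $\mathcal S$ contains every point $s^*$ as in (ii), and $g_l\le\gamma/2$ on $\mathcal S$. By Cauchy's estimate, each $g_l$ is $k2^\beta$-Lipschitz on the cube. Hence $g_l\le\gamma$ at all points of the cube within $2^{-b}$ of $\mathcal S$, which proves (i). For (ii), follow a path in the component of $s^*$, and then a segment of length at most $2^{-b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=\{x:\psi_l(x)\le0,\ l=1,\dots,m\}$, with each $\psi_l$ affine. If $X$ is empty, output the empty list. Otherwise, by Hoffman's bound \cite[Theorem 10.5]{Sch}, we can compute $H$ with $1\le H\le2^{\poly}$ such that
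\[
 \operatorname{dist}(x,X)\le H\max\{0,\psi_1(x),\dots,\psi_m(x)\}\qquad\text{for all }x\in\R^d .
\]
If $m=0$, take $H=1$. The Euclidean projection $\Pi$ onto $X$ is $1$-Lipschitz, and it can be computed exactly at rational points in polynomial time~\cite{KTK}. Set
\[
 \zeta=\frac{\eps}{4\Gamma}\le\frac{\rho_0}{16},\qquad\gamma=\min\Bigl\{\frac{\eps^2}4,\frac\zeta H\Bigr\}.
\]

\paragraph{Algorithm.}
For each patch $\xi$ of Proposition~\ref{prop:patches}, apply Lemma~\ref{lm:sample} to
\[
 g_0(s)=\sum_{j=1}^d\bigl(\partial_jf(\xi(s))\bigr)^2,\qquad g_l(s)=\psi_l(\xi(s))\quad(l=1,\dots,m).
\]
These functions are holomorphic near $\Delta_k$, and they can be evaluated efficiently by~\eqref{eq:Gamma}. Lemma~\ref{lm:complex} gives $|g_0|\le(20n\qm/\rho_0^2)^2$, and the other functions are bounded by $2^{\poly}$. For each point $s$ returned, compute a rational $\tilde x$ with $\|\tilde x-\xi(s)\|\le\zeta$, and add $\Pi(\tilde x)$ to $\Lambda$.

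\paragraph{Correctness.}
Let $s\in[-1,1]^k$ satisfy $\max_lg_l(s)\le\gamma$, and let $x=\xi(s)$. Then
\[
 r(x)\ge\rho_0/4,\qquad\|\nabla f(x)\|\le\eps/2,\qquad\|\Pi(x)-x\|\le\zeta .
\]
On the ball of radius $2\zeta$ around $x$ we have $r\ge\rho_0/8$. By~\eqref{eq:Gamma}, $\|\nabla f\|\le\eps/2+2\zeta\Gamma=\eps$ on this ball. The ball contains $\Pi(x)$, and it contains $\Pi(\tilde x)$ whenever $\|\tilde x-x\|\le\zeta$. This proves (i).

Now let $x^*\in\cE\cap X$. Then $x^*=\xi(s^*)$ for some patch and some $s^*\in[-1,1]^k$, and $\max_lg_l(s^*)\le0$. Lemma~\ref{lm:sample} provides a path from $s^*$ to a returned point $s$. Its image under $\Pi\circ\xi$ is a path in $X$ from $x^*$ to $\Pi(\xi(s))$. Extend it by the segment to $\Pi(\tilde x)$. By the previous paragraph, $\|\nabla f\|\le\eps$ along the whole path. This proves (ii).

\paragraph{Running time.}
In Lemma~\ref{lm:sample} we have $N=\poly$, so each patch costs $\poly^{O(k)}$. Multiplying by the number of patches gives the stated time. If $m=0$, then $N=O(k+\log(4n\qm/\eps))$, whatever the ambient dimension and the bit length of the input. This gives the bound on $|\Lambda|$.
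\end{proof}

\section{Computing Strong Approximate Solutions}\label{sec:strong}

We call an equilibrium $x^*$ \emph{$\delta$-non-degenerate} if $\smin(\nabla^2f(x^*))\ge\delta$. The assumption in \cite[Theorem 4.1]{GGH} is $|\det\nabla^2f(x^*)|\ge\delta$. By~\eqref{eq:Gamma}, it implies $\smin\ge\delta\Gamma^{1-d}$. Since $\log\Gamma^{d}$ is polynomial in $L$, our result also applies under that assumption.

\begin{theorem}\label{thm:strong}
In the setting of Theorem~\ref{thm:main}, let $\delta\in(0,1]$ be an additional input. Within the same time bounds, one can compute a list of rational points of $X$ such that
\begin{enumerate}
\item[(i)] every listed point is within distance $\eps$ of an exact equilibrium, and
\item[(ii)] every $\delta$-non-degenerate $x^*\in\cE\cap X$ is within distance $\eps$ of a listed point.
\end{enumerate}
\end{theorem}

As in \cite{GGH}, the equilibrium in (i) may lie just outside $X$.

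\begin{proof}
Let $\alpha=\min\{\eps,\delta/(8\Gamma)\}\le\rho_0/8$, and run Theorem~\ref{thm:main} with error $\eps'=\alpha\delta/16$. Discard the points $x$ with $r(x)<\rho_0/2$. For each other point, compute a rational symmetric $\widehat H$ within $\delta/8$ of $\nabla^2f(x)$. Keep $x$ if $\widehat H^2-(3\delta/8)^2I$ is positive semidefinite. This test keeps $x$ if $\smin(\nabla^2f(x))\ge\delta/2$, and keeps it only if $\smin(\nabla^2f(x))\ge\delta/4$.

For (i), let $x$ be a point that was kept, and consider the map
\[
 z\ \longmapsto\ z-(\nabla^2f(x))^{-1}\,\nabla f(x+z)
\]
on the ball $\|z\|\le\alpha$. By~\eqref{eq:Gamma}, its Jacobian has norm at most $4\Gamma\alpha/\delta\le1/2$. It sends $0$ to a point of norm at most $4\eps'/\delta=\alpha/4$. So it is a contraction of the ball into itself. Its fixed point $z$ satisfies $\nabla f(x+z)=0$.

For (ii), let $x^*$ be $\delta$-non-degenerate. Lemma~\ref{lm:range} and~\eqref{eq:Gamma} give
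\begin{equation}\label{eq:isolated}
 \|\nabla f(x^*+z)\|\ge\delta\|z\|-\Gamma\|z\|^2/2\ge\delta\|z\|/2\qquad\text{for }\|z\|\le2\alpha .
\end{equation}
Thus $\|\nabla f\|>\eps'$ on the sphere of radius $\alpha$ around $x^*$, and the path from Theorem~\ref{thm:main} cannot reach this sphere. Its endpoint $x$ therefore satisfies $\|x-x^*\|<\alpha$. Then $r(x)\ge\rho_0/2$ and $\smin(\nabla^2f(x))\ge\delta-\Gamma\alpha\ge\delta/2$, so $x$ is kept.
\end{proof}

\begin{corollary}\label{cor:count}
Let $\delta\in(0,1]$. A system of charges of one sign, with real data, has at most
\[
 n\,\bigl(\log(4n\qm D/\delta)\bigr)^{C}
\]
$\delta$-non-degenerate equilibria, where $C$ is an absolute constant. For arbitrary signs the same bound holds for the $\delta$-non-degenerate equilibria with $r(x)\le D$, with $C$ depending on $d$.
\end{corollary}
\begin{proof}
For rational data, take $X=\R^d$ and $\eps=1$ in the previous proof. By~\eqref{eq:isolated}, distinct $\delta$-non-degenerate equilibria are more than $2\alpha$ apart. So each has its own point in the list of Theorem~\ref{thm:main}, and the bound on $|\Lambda|$ applies.

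For real data, consider any finite set of these equilibria. By the implicit function theorem, they persist as $(\delta/2)$-non-degenerate equilibria of all sufficiently close instances. One such instance is rational and satisfies our normalization with $2\qm$ and $2D$ in place of $\qm$ and $D$.
\end{proof}

Morse and Cairns~\cite{MC} showed that moving a single charge generically removes all degeneracy. The following quantitative version shows that $\log(1/\delta)$ is then typically polynomial.

\begin{proposition}\label{prop:smoothed}
Let $a_1$ be uniformly distributed in a ball of radius $\sigma$, with all other data fixed. Suppose that our normalization holds, with the same $D$, for every position of $a_1$ in this ball. Let $\gamma\in(0,1)$. With probability at least $1-\gamma$, every equilibrium with $r(x)\le D$ is $\delta$-non-degenerate, where
\[
 \delta=\gamma\,\sigma^d\,\Gamma^{1-d}(2D)^{-4d}.
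\]
\end{proposition}
\begin{proof}
Let $f_0$ be the potential of the other charges. The map $y\mapsto q_1y/\|y\|^3$ is a diffeomorphism of $\R^d\setminus\{0\}$. Hence there is a smooth map $\Psi$, defined on the open set where $\nabla f_0$ is defined and non-zero, such that $x$ is an equilibrium exactly when $a_1=\Psi(x)$.

Differentiating the equilibrium condition gives $H_1\Psi'(x)=\nabla^2f(x)$ at $a_1=\Psi(x)$, where $H_1$ is the Hessian of the first term of $f$. If $r(x)\le D$, then $x$ is within $2D$ of both $a_1$ and $a_2$. In particular $\smin(H_1)\ge(2D)^{-3}$. If moreover $\smin(\nabla^2f(x))<\delta$, then~\eqref{eq:Gamma} gives
\[
 |\det\Psi'(x)|\le\delta\,\Gamma^{d-1}(2D)^{3d}.
\]
So the bad positions of $a_1$ lie in the image under $\Psi$ of a subset of the ball of radius $2D$ around $a_2$ on which this bound holds. By the area formula, their probability is at most $\delta\,\Gamma^{d-1}(2D)^{3d}(2D/\sigma)^d=\gamma$.
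\end{proof}

For charges of one sign, every equilibrium has $r(x)\le D$. By Corollary~\ref{cor:count}, the perturbed system then has, with probability at least $1-\gamma$, at most $n\,\bigl(d\log(4n\qm D/(\sigma\gamma))\bigr)^{O(1)}$ equilibria in total.

\section{Computational Complexity of Generalizations}\label{sec:hard}

Theorem~\ref{thm:main} limits the cancellation between signs, and it uses the kernel $\|x-a_i\|^{-1}$. We show that the problem becomes hard if the first restriction is dropped. It also becomes hard for the kernel $\|x-a_i\|^{2-d}$, the type of kernel used in Poisson flow generative models~\cite{XLTJ}.

\begin{theorem}\label{thm:hard}
Given a potential $F$ on $\R^d$, a polytope $X$ that contains no charge, and $\eps>0$, it is \NP-hard to distinguish between the following two cases:
\begin{itemize}
\item $F$ has an equilibrium in $X$;
\item $\|\nabla F(x)\|_\infty>\eps$ for all $x\in X$.
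\end{itemize}
This holds in each of the following settings.
\begin{enumerate}
\item[(1)] $F$ has the form~\eqref{eq:f}, with one charge equal to $-1$ and all others equal to $+1$, and $\eps=1/(32d^4)$. In the first case, the equilibrium may be assumed to satisfy $\kappa\le11d$.
\item[(2)] $F(x)=\sum_i\|x-a_i\|^{2-d}$.
\end{enumerate}
\end{theorem}

By (1), the running time in Theorem~\ref{thm:main} cannot be made polynomial in $K$ unless $\mathsf P=\NP$.

\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets}~\cite{GJ}. An instance consists of three-element subsets $S_1,\dots,S_{m-1}$ of a universe of size $3h$, where $h\ge1$. The question is whether some of them partition the universe. Let $g=h+1$. By repeating sets, we may assume that $m\ge\max\{500,g\}$. Let $e_j$ denote the standard basis vectors, and define
\[
 F(x)=\sum_{j=1}^m\bigl(\|x-e_j\|^{-p}+\|x+e_j\|^{-p}\bigr)-Q\|x\|^{-p}.
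\]
The parameters for the two settings are as follows.
\[
\begin{array}{c|cccccc}
 & d & p & Q & t_- & t_+ & \eps\\\hline
 (1) & m & 1 & 1 & 1/m & 1/(2\lceil\sqrt g\,\rceil) & t_-^3/(32m)\\
 (2) & 2m & 2m-2 & 0 & 1/(8m) & 1/g & t_-^3/(2^{m+3}m)
\end{array}
\]
In both settings $t_-\le t_+$. Let $X$ be the set of $x\in\R^d$ with
\[
 t_-\le x_m\le t_+,\qquad0\le x_j\le x_m\ \ (j<m),\qquad x_j=0\ \ (j>m),
\]
and $\sum_{j:\,u\in S_j}x_j=x_m$ for every element $u$ of the universe. Summing these equations gives $\sum_jx_j=gx_m$. Hence $0<\|x\|^2\le gx_m^2\le1/2$ on $X$, and $X$ contains no charge.

\paragraph{The gradient.}
Let $\nu=(p+2)/2$ and $s=1+\|x\|^2$. Let $V(x)=\sum_iq_i\|x-a_i\|^{-2\nu}$, where the sum is over all charges. Since $\|x\mp e_j\|^2=s\mp2x_j$, for $j\le m$ we have
\[
 \frac1p\,\partial_jF(x)=\varphi(x_j)-V(x)\,x_j,\qquad\varphi(u)=(s-2u)^{-\nu}-(s+2u)^{-\nu}.
\]
For $j>m$, $\partial_jF=0$ on $X$. For $2|u|<s$, the binomial series gives
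\[
 \varphi(u)=\sum_{l\text{ odd}}c_l\,s^{-\nu-l}u^l,\qquad\text{with all }c_l>0,\quad c_1=4\nu,\quad c_3=\tfrac83\nu(\nu+1)(\nu+2)\ge35 .
\]

\paragraph{From an approximate equilibrium to a cover.}
Let $x\in X$ satisfy $\|\nabla F(x)\|_\infty\le\eps$. Put $t=x_m$ and $y_j=x_j/t\in[0,1]$. For $j<m$,
\[
 2\eps\ge\frac{y_j\,\partial_mF-\partial_jF}{p}=y_j\varphi(t)-\varphi(y_jt)\ge35\,s^{-\nu-3}\,t^3\,y_j(1-y_j^2).
\]
We have $s\le2$, and in both settings $\eps\le t_-^3/(2^{\nu+3}m)$. Therefore $y_j(1-y_j)\le2/(35m)$, and $y_j$ is within $1/m$ of $0$ or $1$. Rounding all the $y_j$ changes each sum $\sum_{j:\,u\in S_j}y_j=1$ by less than $1$. The rounded sums are integers, so they all equal $1$. The rounded vector is thus an exact cover.

\paragraph{From a cover to an exact equilibrium.}
Let $J$ consist of $m$ and the indices of an exact cover, so that $|J|=g$. The point $x(t)=t\sum_{j\in J}e_j$ lies in $X$ for $t\in[t_-,t_+]$. At this point, $\partial_jF=0$ for $j\notin J$. For $j\in J$ we have $\partial_jF=p\,t\,E(t)$, where
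\[
 E(t)=\varphi(t)/t-V(x(t))
\]
and $\varphi$ is taken with $s=1+gt^2$. It suffices to show that $E(t_-)>0>E(t_+)$.

In setting (1), $\|x(t)\|\le1/2$, so every positive charge is at a distance between $1/2$ and $3/2$. At $t_-$ we have $\|x\|\le m^{-1/2}$. Hence $V\le16m-m^{3/2}<0$, and $E(t_-)>0$. At $t_+$ we have $\|x\|\ge1/4$, so $V\ge16m/27-64>192$. The mean value theorem gives $\varphi(t)/t\le6(s-2t)^{-5/2}\le192$, so $E(t_+)<0$. At a zero of $E$ we have $W=V=\varphi(t)/t\ge6s^{-5/2}\ge3$. Since $W>0$, the positive charges contribute at least half of $A$, so $A\le32m$. Thus $\kappa\le11d$.

In setting (2), $\nu=m$. At $t_-$ we have $s<3/2$, and Bernoulli's inequality gives
\[
 V\le2m(s-2t)^{-m}\le\frac{2m\,s^{-m}}{1-2tm}=\frac83\,m\,s^{-m}<4m\,s^{-m-1}\le\frac{\varphi(t)}t .
\]
At $t_+=1/g$, the charges at $e_j$ with $j\in J$ already give $V\ge g(s-2t)^{-m}>\varphi(t)/t$.
\end{proof}

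In setting (1), the last part of the proof applies to every non-empty $J\subseteq\{1,\dots,m\}$, with $g=|J|$, and by symmetry to every choice of signs. So these $2d+1$ unit charges have at least $3^d-1$ equilibria, in contrast with Corollary~\ref{cor:count}.

\begin{remark}
An empty list in Theorem~\ref{thm:main} rules out exact equilibria. In constant dimension, \cite[Theorem 3.1]{GGH} can also rule out points with $\|\nabla f\|_\infty\le\delta$, for any given $\delta<\eps$. In high dimension this stronger guarantee is \NP-hard to achieve even for one unit charge at the origin.

To see this, let $w\in\mathbb Z^d$ be an instance of \textsc{Partition}, and let $X=\{x\in[-1,1]^d:x_1=1,\ w^\top x=0\}$. On $X$ we have $\|\nabla f\|_\infty=\|x\|^{-3}$. If a partition exists, then $\|x\|^2=d$ is attained. If not, rounding $x\in X$ to a sign vector shows that $\sum_j|w_j|(1-|x_j|)\ge1$, and so $\|x\|^2\le d-1/\|w\|_\infty$. Thresholds $\delta<\eps$ of polynomial bit length separate the two cases.
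\end{remark}

\appendix

\section{Rational Principal Subspaces}\label{app:jacobi}

\begin{proof}[Proof of Lemma~\ref{lm:pca}]
We maintain a rational orthogonal matrix $O$, initially $I$, together with $S'=O^\top SO$. Let $\omega$ be the Frobenius norm of the off-diagonal part of $S'$. While $\omega>\theta$, pick an off-diagonal entry $b=S'_{ij}$ of largest modulus, so that $|b|\ge\omega/d$. A rotation by the angle $\phi$ in the $(i,j)$-plane replaces $b$ by
\[
 b(\phi)=b\cos2\phi+\tfrac12(S'_{jj}-S'_{ii})\sin2\phi,
\]
and it changes $\omega^2$ by $2(b(\phi)^2-b^2)$. We have $b(0)=b$, $b(\pi/2)=-b$ and $|b'(\phi)|\le4\|S\|$. The rotation is rational whenever $\tan(\phi/2)$ is. Bisection on $\tan(\phi/2)\in[0,1]$ finds a value with $O(\log(2d\|S\|/\theta))$ bits for which $|b(\phi)|\le|b|/2$.

This rotation multiplies $\omega^2$ by at most $1-1/d^2$. So the process stops after $O(d^2\log(2d\|S\|/\theta))$ rotations. Each rotation adds $O(\log(2d\|S\|/\theta))$ bits to a common denominator of $O$. Hence the running time is polynomial.

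At the end, $S'$ is the sum of its diagonal part and a matrix of norm at most $\theta$. Moreover, $\sum_j|S'_{jj}|\le\|S\|_*$. Let $U$ consist of the columns of $O$ that correspond to the $k$ diagonal entries of largest modulus. Every other diagonal entry has modulus at most $\|S\|_*/(k+1)$, and the claim follows.
\end{proof}

\end{document}
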